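# Bounds and Constructions for Batch Codes with Few Buckets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A batch code spreads $n$ information symbols over $m$ buckets, using $N$ symbols in total, so that any $t$ distinct information symbols can be decoded after one read in each bucket. Known constructions achieve either $m=O(t)$ or $N=O(n)$. We prove that the two goals are incompatible. Let $\tau=\min\{t,\log(n/t)\}$. Under a mild condition on $n/t$, every batch code with $m\le(q+1-\varepsilon)t$, where $q$ is a positive integer, has $N=\Omega(n\tau^{1/q})$. This holds over every alphabet, for nonlinear codes and for joint decoding.

We also show that the bound is tight when a read returns a block of $n^{o(1)}$ symbols. In that setting, the optimal overhead $N/n$ for $m=Ct$ is $\Theta(\tau^{1/\lfloor C\rfloor})$ for every non-integer $C>1$, and $\Theta(t\log\tau)$ buckets are necessary and sufficient for constant rate. When a read returns one symbol, the bound is tight for $1<C<2$, and we achieve constant rate with $t\tau^{o(1)}$ buckets.

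## I. Introduction

Ishai, Kushilevitz, Ostrovsky and Sahai [1] introduced batch codes to balance the load in distributed storage and to amortize the cost of private information retrieval (PIR). A string of $n$ symbols is encoded into $m$ buckets of total length $N$. Any $t$ of the symbols must be recoverable by reading at most one symbol from each bucket. The two costs are the storage overhead $N/n$ and the number of buckets per request $m/t$.

Many variants have since been studied. In *multiset* batch codes, requests may repeat and are served from disjoint sets of buckets. PIR codes [2] serve $t$ copies of one request, and the $(s,t)$-batch codes of Kong and Elishco [3] lie between these two notions. Most of this work concerns *primitive* codes, which have one symbol per bucket; see [4], [5] for lower bounds and [6], [7] for constructions. Combinatorial batch codes [8] use only replication. Array codes [9], [10] let a bucket use many of its symbols in one answer.

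As Kong and Elishco [3] emphasize, the problem common to these works is the trade-off between the rate and the number of buckets. Its most basic instance is the following.

*Are there batch codes with $N=O(n)$ and $m=O(t)$?*

Each condition can be met separately. Expander graphs give $m=O(t)$ with $N=O(n\log n)$ [1]. Reed–Muller codes give constant rate with $m=t^{1+\delta}$ [1], and multiplicity codes improve this to $m=t^{1+o(1)}$ [6], [11], [12]. Hashing meets both conditions if a small fraction of the batches may fail [13].

Negative answers are known in two special cases. For replication, a counting argument suffices [1], [8]. For multiset codes, asking for one symbol $t$ times produces many small disjoint recovering sets, so the sampling argument of Katz and Trevisan [14] applies. Neither argument covers the original definition. There the requests are distinct, and a single requested symbol may depend on all $m$ reads. To our knowledge, no earlier bound excludes a positive answer.

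In this paper we answer the question in the negative and study the resulting trade-off. We allow a read to return a block of up to $w$ symbols, as in the parallel disk model [15]. The original definition is the case $w=1$. The table lists our results for $n\ge t^{1+\delta}$ and $t\to\infty$, where $\tau=\min\{t,\log(n/t)\}$ and $C$ is a fixed non-integer.

| Regime | Quantity | Lower bound, both models | Construction, $w=1$ | Construction, $w=n^{o(1)}$ |
|---|---|---|---|---|
| $m=Ct$, $1<C<2$ | $N/n$ | $\Omega(\tau)$ | $O(\tau)$ | $O(\tau)$ |
| $m=Ct$, $C>2$ | $N/n$ | $\Omega(\tau^{1/\lfloor C\rfloor})$ | $O(\tau/\log\tau)$ | $O(\tau^{1/\lfloor C\rfloor})$ |
| $N=O(n)$ | $m/t$ | $\Omega(\log\tau)$ | $2^{O(\sqrt{\log\tau\log\log\tau})}$ | $O(\log\tau)$ |

For example, let $n=t^2$. A constant-rate batch code needs $\Omega(t\log\log t)$ buckets, and with block reads this many suffice. With symbol reads, $t(\log t)^{o(1)}$ buckets suffice. For $w=1$, the gaps in the last two rows remain open.

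The paper is organized as follows. Section II gives the definitions. Section III proves the lower bound. Section IV presents the constructions, and Section V lists some open problems.

## II. Definitions and Notations

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge2$. A *code with block size $w$* is an injective map
$$x\in\Sigma^n\ \longmapsto\ (y_c)_{c\in\mathcal C},\qquad y_c\in\Sigma^{w_c},\quad 1\le w_c\le w .$$
The elements of $\mathcal C$ are called *blocks*. For $P\subseteq\mathcal C$, put $\|P\|=\sum_{c\in P}w_c$. The *length* of the code is $N=\|\mathcal C\|$.

Let $\mathrm{cl}(P)$ be the set of all $i\in[n]$ such that $x_i$ is a function of $(y_c)_{c\in P}$. If $i\in\mathrm{cl}(P)$, we call $P$ a *recovering set* of $i$. The operator $\mathrm{cl}$ is monotone. The restriction of $x$ to $\mathrm{cl}(P)$ takes $|\Sigma|^{|\mathrm{cl}(P)|}$ values, so
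$$|\mathrm{cl}(P)|\le\|P\|. \tag{1}$$

**Definition II.1.** An **$(n,N,t,m)_w$-batch code** is a code as above, together with a partition of its blocks into $m$ possibly empty *buckets*, with the following property. For every $t$-subset $S\subseteq[n]$ there is a set $T(S)\subseteq\mathcal C$, containing at most one block of each bucket, such that $S\subseteq\mathrm{cl}(T(S))$.

**Remark II.1.** For $w=1$ this is the definition in [1]. Multiset batch codes and combinatorial batch codes are special cases.

Throughout, $1\le t\le n$ and
$$\lambda=\log(n/t),\qquad \tau=\min\{t,\lambda\}.$$
A *$p$-random subset* of a finite set contains each element independently with probability $p$.

## III. Lower bounds on the length of batch codes

The following theorem is our main result.

**Theorem III.1.** For every $\varepsilon\in(0,1]$ there is $c>0$ with the following property. Let $q$ be a positive integer, and suppose that
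$$m\le(q+1-\varepsilon)t\qquad\text{and}\qquad w\log(2t)\le2^{\lambda^{2/3}} . \tag{2}$$
Then every $(n,N,t,m)_w$-batch code, over any alphabet, satisfies
$$N\ge c\,n\,\tau^{1/q}.$$

The constant $c$ does not depend on $q$. For $w=1$, the second condition in (2) only asks that $n/t\ge2^{(\log\log 2t)^{3/2}}$.

We first outline the proof. As in [14], we show that a sparse random set of blocks determines too many information symbols, contradicting (1). This would be immediate if each symbol had many disjoint recovering sets of size $q$, but the definition supplies no small recovering sets at all. We therefore use *cores*: sets of at most $q$ blocks that recover a symbol with the help of the random sample and of a small common set.

Cores are obtained from the spread lemma. To find a core disjoint from the earlier ones, we request symbols whose earlier cores all lie in the same few buckets. Most of these symbols must then be decoded without their earlier cores. This step can be repeated on the order of $\tau$ times per symbol when $q$ is fixed.

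A random set $X$ is *$\kappa$-spread* if $\Pr(K\subseteq X)\le\kappa^{-|K|}$ for every set $K$.

**Lemma III.2** (Spread lemma [16], [17]). There is an absolute constant $C_0\ge1$ such that the following holds. Let $X$ be a $\kappa$-spread random subset of a finite set $\mathcal C$, with $|X|\le m$ always. Let $0<p\le1$ and $\kappa\ge C_0\log(2m)/p$. Then, with probability at least $1/2$, a $p$-random subset of $\mathcal C$ contains a set in the support of $X$.

Fix a batch code with $m\le(q+1-\varepsilon)t$, a choice of the sets $T(S)$, and a number $p\in(0,1]$. Put
$$\theta=\frac{\varepsilon}{q+1},\qquad \eta=\frac\theta8,\qquad \kappa=\frac{C_0\log(2m)}{p}.$$

**Definition III.1.** Let $Z\subseteq\mathcal C$. A possibly empty set $K$ of at most $q$ blocks is a **$Z$-core** of $i\in[n]$ if
$$\Pr\big(i\in\mathrm{cl}(Z\cup K\cup P)\big)\ge1/2$$
for a $p$-random $P\subseteq\mathcal C$.

A $Z$-core remains a core when $Z$ is enlarged. The next lemma produces new cores for many symbols at once. It twice uses the device, standard in work on sunflowers [16], of conditioning a random set until it becomes spread.

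**Lemma III.3.** Let $I\subseteq[n]$ have size $Dt$, where $D\ge1$. Let $H_i$, $i\in I$, be pairwise disjoint sets of blocks whose union meets at most $\eta t$ buckets. Then there are $Z\subseteq\mathcal C$ with $|Z|\le m$ and $A\subseteq I$ with
$$|A|\ge t\,D^{\theta/2}\Big(\frac{\eta}{8\kappa^{q+1}}\Big)^2 \tag{3}$$
such that every $i\in A$ has a $Z$-core disjoint from $H_i$.

*Proof.* Let $S$ be a uniformly random $t$-subset of $I$, and let $T=T(S)$. Put
$$R=\kappa\,(2D/\eta)^{1/(q+1)}.$$
Choose $Z\subseteq\mathcal C$ to maximize $R^{|Z|}\Pr(Z\subseteq T)$. Comparison with the empty set gives $|Z|\le m$ and
$$\Pr(Z\subseteq T)\ge R^{-m}. \tag{4}$$
Let $\mu$ denote probability conditioned on $Z\subseteq T$. By maximality,
$$\mu(K\subseteq T)\le R^{-|K|}\qquad\text{for all }K\subseteq\mathcal C\setminus Z. \tag{5}$$
Let $\mathcal E_i$ be the event that $i\in S$ and $T\cap H_i=\emptyset$. Define
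$$A=\{i\in I:\ \mu(\mathcal E_i)\ge\eta/D\}.$$

We first find the cores. Fix $i\in A$, and let $\mu_i$ be $\mu$ conditioned on $\mathcal E_i$. Choose $K\subseteq\mathcal C\setminus Z$ to maximize $\kappa^{|K|}\mu_i(K\subseteq T)$. Comparison with the empty set, together with (5), gives
$$\kappa^{-|K|}\le\mu_i(K\subseteq T)\le\frac D\eta\,R^{-|K|}.$$
Hence $(2D/\eta)^{|K|/(q+1)}\le D/\eta$, which forces $|K|\le q$. Also $K\cap H_i=\emptyset$, because $\mu_i(K\subseteq T)>0$.

Now condition $\mu_i$ on $K\subseteq T$. By the choice of $K$, the set $T\setminus(Z\cup K)$ is then $\kappa$-spread. By Lemma III.2, with probability at least $1/2$ a $p$-random $P$ satisfies $T(S)\subseteq Z\cup K\cup P$ for some $S$ containing $i$. Thus $K$ is a $Z$-core of $i$.

It remains to bound $|A|$. The set $T$ has at most $\eta t$ blocks in $\bigcup_iH_i$, and the $H_i$ are disjoint. So $T$ meets at most $\eta t$ of them, and
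$$\mathbb E_\mu|S\setminus A|\le\eta t+\sum_{i\in I\setminus A}\mu(\mathcal E_i)\le2\eta t .$$
By Markov's inequality, the event $|S\cap A|\ge(1-4\eta)t$ has $\mu$-probability at least $1/2$. By (4), its unconditional probability is at least $R^{-m}/2$.

On the other hand, list $S$ in random order and take a union bound over the positions that fall in $A$. This bounds the same probability by $2^t(|A|/|I|)^{(1-4\eta)t}$. Since $4\eta=\theta/2$ and $m/t\le(q+1)(1-\theta)$, we obtain
$$\Big(\frac{|A|}{|I|}\Big)^{1-\theta/2}\ge\frac1{4R^{m/t}}\ge\frac{\eta}{8\kappa^{q+1}}\,D^{-(1-\theta)} .$$
Raise both sides to the power $1/(1-\theta/2)$, which is at most $2$, and use $1-\theta\le(1-\theta/2)^2$. This gives (3). ∎

*Proof of Theorem III.1.* By adding empty buckets, we may assume $m\ge t$. Let $\sigma=N/n\ge1$. Suppose that $\sigma<c\tau^{1/q}$, where $c\le1/2$ is sufficiently small in terms of $\varepsilon$. Then $\lambda\ge\tau>c^{-q}$. Hence $\lambda$ is as large as we need, $q\le\log\lambda$, and $\sigma\le\lambda$. Set
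$$p=\frac1{40\sigma},\qquad h=\lceil p^{-q}\rceil,\qquad \Delta=20wqh .$$
We have $h\le2(40c)^q\tau$ and $\eta=\varepsilon/(8(q+1))$. So for small $c$, uniformly in $q$,
$$qh\le\frac{\eta t}4\qquad\text{and}\qquad qh\log\frac{2(q+1)}\eta\le\frac\lambda4 . \tag{6}$$
In particular, $qh\le\lambda$.

We build a set $Z$ and, for every $i\in[n]$, a list of at most $h$ $Z$-cores of $i$. Initially $Z$ and all lists are empty. Let $U_i$ be the union of the cores in the list of $i$. Let $Y$ be the set of blocks that belong to at least $\Delta$ of the sets $U_i$. The set $Y$ only grows, and at all times
$$\|Y\|\le w\cdot\frac{nqh}\Delta=\frac n{20}. \tag{7}$$
We maintain the invariant that the cores in each list are pairwise disjoint outside $Y$. Call $i$ *active* if its list has fewer than $h$ entries. As long as at least $n/2$ indices are active, we perform the following round.

*Step 1: choosing the requests.* Put $H_i=U_i\setminus Y$. Choose a set $B$ of $\lfloor\eta t\rfloor$ buckets uniformly at random. By (6), $\lfloor\eta t\rfloor-qh\ge\eta t/2$. So a given $H_i$ lies inside these buckets with probability at least
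$$\Big(\frac{\eta}{2(q+1)}\Big)^{qh}\ge2^{-\lambda/4}.$$
Fix $B$ for which this happens for at least $2^{-\lambda/4}n/2$ active indices.

Each $H_i$ meets fewer than $qh\Delta$ of the other sets $H_j$. Among these active indices we can therefore choose greedily a set $I$ for which the $H_i$ are pairwise disjoint and
$$D=\frac{|I|}t\ge\frac{2^{3\lambda/4}}{2qh\Delta}\ge2^{\lambda/2}.$$
The last inequality uses $qh\le\lambda$ and $w\le2^{\lambda^{2/3}}$.

*Step 2: adding cores.* Apply Lemma III.3 to $I$. Add the resulting set of at most $m$ blocks to $Z$, and append the new core to the list of each $i\in A$. The invariant is preserved.

We now bound the number of rounds. By (2) and $\sigma\le\lambda$, we have $\log\kappa=O(\lambda^{2/3})$. Consequently
$$20hw(q+1)\big(8\kappa^{q+1}/\eta\big)^2=2^{O_\varepsilon(\lambda^{2/3}\log\lambda)},\qquad\text{whereas}\qquad D^{\theta/2}\ge2^{\varepsilon\lambda/(4+4\log\lambda)} .$$
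For large $\lambda$, (3) therefore gives $|A|\ge20hw(q+1)t\ge20hwm$. The lists have at most $nh$ entries in total, so there are at most $n/(20wm)$ rounds. At the end,
$$\|Z\|\le n/20, \tag{8}$$
and more than $n/2$ indices have $h$ cores.

Finally, let $P_1,P_2$ be independent $p$-random subsets of $\mathcal C$, and put $W=Z\cup Y\cup P_1\cup P_2$. Consider an index $i$ with $h$ cores. By the invariant, $Y\cup P_1$ contains one of them with probability at least $1-(1-p^q)^h\ge1-1/e$. Given any such $P_1$, we have $i\in\mathrm{cl}(W)$ with probability at least $1/2$. Therefore
$$\mathbb E|\mathrm{cl}(W)|\ge\frac n4\Big(1-\frac1e\Big)>0.15\,n .$$
However, (7) and (8) give $\mathbb E\|W\|\le n/10+2pN=0.15\,n$. This contradicts (1). ∎

Taking $\varepsilon=1$ and $q=\lceil m/t\rceil$ answers the question in the introduction.

**Corollary III.1.** If $w\log(2t)\le2^{\lambda^{2/3}}$, then every $(n,N,t,m)_w$-batch code satisfies
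$$\Big\lceil\frac mt\Big\rceil\cdot\log\frac{2N}n=\Omega(\log\tau).$$
In particular, for fixed $\delta>0$, there is no family of batch codes with $w=1$, $t\to\infty$, $n\ge t^{1+\delta}$, $N=O(n)$ and $m=O(t)$.

## IV. Constructions of batch codes

In this section we prove the following two theorems. All codes are binary. By encoding each bit position separately, they apply to every alphabet whose size is a power of two.

**Theorem IV.1.** Fix $\varepsilon\in(0,1]$. For all sufficiently large $\tau$, there are $(n,N,t,m)_1$-batch codes with each of the following sets of parameters:

1. $m\le(1+\varepsilon)t$ and $N=O(n\tau)$;
2. $m\le(2+\varepsilon)t$ and $N=O(n\tau/\log\tau)$;
3. $m\le t\cdot2^{O(\sqrt{\log\tau\log\log\tau})}$ and $N=O(n)$.

**Theorem IV.2.** For all sufficiently large $\tau$, there are $(n,N,t,m)_w$-batch codes with each of the following sets of parameters:

1. for a fixed integer $q\ge2$ and fixed $\varepsilon\in(0,1]$,
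$$m\le(q+\varepsilon)t,\qquad N=O(n\tau^{1/q}),\qquad \log w=O(\tau^{1/q}\log\tau);$$
2. for any integer $s$ with $256\le s\le\sqrt\tau$, and with absolute implied constants,
$$m=O\Big(\frac{t\log\tau}{\log s}\Big),\qquad N\le5sn,\qquad \log w=O(s\log^2\tau).$$

Part 1 of Theorem IV.1 is essentially the expander bound of [1], and is included for comparison.

### A. A random construction from local codes

An **$(n_0,N_0,q,h)_w$-local code** is a binary code with $n_0$ information bits, length $N_0$ and block size $w$, in which every information bit has $h$ pairwise disjoint recovering sets of at most $q$ blocks each.

We place many copies of a short local code at random. Almost all requests can then be served greedily. The rest are served from a backup copy, which combines erasure coding [18] with an expander, as used in [19] and [1].

**Construction I:** Take an $(n_0,N_0,q,h)_w$-local code, an integer $m_1>qt$, and a multiple $b$ of $8$ with $b\ge4n_0/w$.

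1. Split the information into $G=\lceil n/n_0\rceil$ groups of $n_0$ bits, padding with zeros.
2. Encode each group with the local code. Put each block into one of $m_1$ *main* buckets, uniformly and independently.
3. Encode each group again with a binary code of length $\ell=b\lceil4n_0/b\rceil$ and minimum distance greater than $\ell/8$. Such a code exists by the Gilbert–Varshamov bound. Cut the codeword into $b$ equal blocks, so that any $7b/8$ of them determine the group. Put each block into one of $m_2$ *backup* buckets, uniformly and independently. The number $m_2$ is chosen below.

If $\tau=t$, we instead use the same random placement for all groups in step 2, and omit step 3.

**Proposition IV.3.** Put $u=h(1-qt/m_1)^q$. Suppose that $n_0\le n$ and
$$u\ge4\Big(\frac{m_1}t\,\tau+\log n_0+3\Big),\qquad b\ge\tau+\log h+3 . \tag{9}$$
Then, with positive probability, Construction I gives an $(n,N,t,m)_w$-batch code with
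$$\frac Nn\le\frac{2(N_0+b)}{n_0}+8,\qquad m\le m_1\Big(1+\frac{2^{22}\,b}u\Big). \tag{10}$$

*Proof.* The bound on $N$ follows from $G\le2n/n_0$ and $\ell\le4n_0+b$.

Let $B$ be a set of at most $q(t-1)$ main buckets. Call a recovering set *free* for $B$ if its blocks lie in distinct buckets outside $B$. This has probability at least $(1-qt/m_1)^q$. Call a group *stuck* for $B$ if, for some bit of the group, none of the $h$ recovering sets is free. These sets are disjoint, so a group is stuck with probability at most $n_0e^{-u}$.

The decoder handles the requests in order. It serves a request if that request has a recovering set that is free for the buckets used so far, and skips it otherwise. If some request is skipped, then at most $q(t-1)$ buckets are used in total. Every skipped request then lies in a group that is stuck for this final set of buckets.

Suppose first that $\tau=t$. By (9), $2^{m_1}n_0e^{-u}<1$. So for some common placement no group is stuck for any $B$, and we are done.

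Now suppose that $\tau=\lambda<t$. Put $J_0=2m_1/u$ and $J=\lceil J_0\rceil$. The probability that $J$ groups are stuck for a common $B$ is at most
$$2^{m_1}\binom GJ(n_0e^{-u})^J\le2^{m_1}\big(eu2^\lambda e^{-u}\big)^J\le2^{m_1}e^{-uJ/2}<1 .$$
Here we used $u\ge4(\lambda+3)$, which gives both $e2^\lambda\le e^{u/4}$ and $u\le e^{u/4}$. Fix a placement for which this event fails. The skipped requests then always lie in fewer than $J_0$ groups.

If $J_0\le1$, we discard the backup. Otherwise let $m_2=\lceil2^{20}bJ_0\rceil\le2^{22}bm_1/u$. Consider $j\le J_0$ groups, and place their $bj$ backup blocks one at a time. If they occupy fewer than $7bj/8$ buckets, then at least $bj/8$ of them land in a bucket already occupied by one of these blocks. This has probability at most
$$2^{bj}\Big(\frac{bj}{m_2}\Big)^{bj/8}\le\Big(2^{-b}\,\frac j{J_0}\Big)^j .$$
There are at most $(eG/j)^j$ choices of the groups, and $G/J_0\le2^\lambda h$. By (9), the total failure probability is at most $\sum_{j\ge1}(e/8)^j<1$.

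Thus we may assume that any $j\le J_0$ groups occupy at least $7bj/8$ backup buckets. By Hall's theorem, each group containing a skipped request can be assigned $7b/8$ of its backup buckets, with no bucket assigned twice. Reading one of its blocks from each of them recovers the whole group. ∎

For constant $q$, the proposition takes the following form.

**Corollary IV.1.** Fix $q$ and $\varepsilon\in(0,1]$. Suppose that for every large power of two $h$ there is an $(n_0,N_0,q,h)_w$-local code with $\log n_0=o(h)$ and $n_0/w=o(h)$. Then for large $\tau$ and a suitable $h=\Theta(\tau)$, there is an $(n,N,t,m)_w$-batch code with
$$m\le(q+\varepsilon)t\qquad\text{and}\qquad N/n=O(N_0/n_0).$$

*Proof.* Take $m_1=\lfloor(q+\varepsilon/2)t\rfloor$. Since $t\ge\tau$ is large, $(1-qt/m_1)^q$ is bounded below by a positive constant. Take $b=8\lceil\tau\rceil$, and let $h$ be the power of two in $[K\tau,2K\tau)$, where $K=K(q,\varepsilon)$ is large.

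For large $\tau$ we have $n_0\le2^\tau\le n$ and $b\ge4n_0/w$, and (9) holds. Since $b/u=O(1/K)$, the bound (10) gives $m\le(q+\varepsilon)t$. Since $b\le h\le N_0$ and $n_0\le N_0$, it also gives the bound on $N$. ∎

### B. Proof of Theorem IV.1

For part 1, apply Corollary IV.1 to the repetition code, which has $n_0=1$, $N_0=h$ and $q=1$.

For part 2, apply it to the Hadamard code, which has $n_0=\log(2h)$ and $N_0=2h$. This code stores $\langle x,z\rangle$ for every $z\in\mathbb F_2^{n_0}$, and each of the $h$ pairs $\{z,z+e_i\}$ recovers $x_i$.

For part 3 we use multiplicity codes [11], with recovering sets as in [6] and parameters as in [12]. Let
$$v=\big\lceil\sqrt{\log\tau/\log\log\tau}\,\big\rceil,\qquad s=v^2,$$
and let $Q$ be the power of two with $2\le Q/(s\tau^{2/(v-1)})<4$. Encode a polynomial $f\in\mathbb F_Q[X_1,\dots,X_v]$ of degree less than $s(Q-1)$ by listing its Hasse derivatives of order less than $s$ at all points of $\mathbb F_Q^v$. This map is injective [11], and its rate is
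$$\prod_{i=0}^{v-1}\frac{s(Q-1)+i}{Q(s+i)}\ge\Big(1-\frac1Q\Big)^v\Big(1+\frac1v\Big)^{-v}\ge\frac1{2e}.$$
Write the field elements as bits, and choose a systematic encoder for the resulting binary linear code. Each information bit is then part of the data stored at some point $a$.

Fix $\lfloor Q/s\rfloor$ disjoint $s$-subsets of $\mathbb F_Q$. Let $\Gamma\subseteq\mathbb F_Q^{v-1}$ be a product of $v-1$ of them, with repetitions allowed. For $z\in\Gamma$, consider the line through $a$ with direction $(1,z)$. By Hermite interpolation, the data at its other $Q-1$ points determine the polynomial $f(a+X(1,z))$.

For $k<s$, the coefficient of $X^k$ in this polynomial is the value at $(1,z)$ of the degree-$k$ homogeneous part of $f(a+\cdot)$. These values on the grid $\Gamma$ determine that homogeneous part. So the lines indexed by $\Gamma$, with $a$ removed, recover all data at $a$. Different grids give disjoint recovering sets.

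We obtain a local code with $w=1$ and $h=\lfloor Q/s\rfloor^{v-1}$, where $\tau^2\le h\le4^v\tau^2$. Each point stores at most $s^v\log Q$ bits. Hence both $q$ and $N_0/h$ are at most
$$(2s^2)^v\,Q\log Q=2^{O(\sqrt{\log\tau\log\log\tau})}.$$
Moreover, $h/(2e)\le n_0\le\tau^{2+o(1)}\le n$.

Apply Proposition IV.3 with $m_1=2q^2t$ and $b=8n_0$. Then $u\ge h/2$, so (9) holds for large $\tau$. By (10), $N=O(n)$ and $m=O(q^2tN_0/h)$, as required. ∎

### C. Local codes with large blocks and the proof of Theorem IV.2

We now give local codes that meet the lower bound. Each recovering set consists of one block holding a sum and a few blocks that cancel the unwanted terms. Recovering sets of this kind appear in PIR array codes [2], [9].

**Construction II:** Let $h\ge L$ be a power of two, let $\mathbb F=\mathbb F_h$, and fix distinct $\alpha_1,\dots,\alpha_L\in\mathbb F$. Let $\mathcal F$ be a family of $j$-subsets of $[L]$ such that $|E\setminus E'|\ge d$ for all distinct $E,E'\in\mathcal F$, where $1\le d\le j$. A *line of type $E\in\mathcal F$* is a set $z+\mathbb F\cdot\mathbf 1_E\subseteq\mathbb F^L$, where $\mathbf 1_E$ is the indicator vector of $E$.

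The information consists of one polynomial $f_\ell\in\mathbb F[X]$ of degree less than $d$ for each such line $\ell$. We store two kinds of blocks, written in bits and omitted if empty.

1. For every point $z\in\mathbb F^L$, the block $y_z=\sum_{\ell\ni z}f_\ell$.
2. For every $(i,a)\in[L]\times\mathbb F$, the block $y_{i,a}$, which lists $f_\ell(\alpha_i)$ for all lines $\ell$ contained in the hyperplane $\{z:z_i=a\}$.

**Lemma IV.4.** Construction II is an $(n_0,N_0,j+1,h)_w$-local code with
$$w=n_0,\qquad \log n_0=O(L\log h),\qquad \frac{N_0}{n_0}\le\frac h{|\mathcal F|}+\frac Ld .$$

*Proof.* There are $|\mathcal F|h^{L-1}$ lines, so $n_0=|\mathcal F|h^{L-1}d\log h$. The blocks of the first kind hold $dh^L$ field elements in total. Those of the second kind hold at most $L$ field elements per line in total. No block has more than $n_0$ bits. This gives the stated sizes.

Let $\ell$ have type $E$, and let $z\in\ell$. We claim that the $j+1$ blocks
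$$y_z\quad\text{and}\quad y_{i,z_i}\ \ (i\in E) \tag{11}$$
determine $f_\ell$. Any other line $\ell'$ through $z$ has a type $E'\ne E$. For $i\in E\setminus E'$, the $i$-th coordinate equals $z_i$ on all of $\ell'$, so $y_{i,z_i}$ contains $f_{\ell'}(\alpha_i)$. There are at least $d$ such indices, and they determine $f_{\ell'}$. Subtracting all these polynomials from $y_z$ leaves $f_\ell$.

Two distinct points of $\ell$ differ in every coordinate in $E$. Hence the $h$ sets (11), one for each $z\in\ell$, are pairwise disjoint. ∎

*Proof of Theorem IV.2.* For part 1, take $j=q-1$, $d=1$ and $L=\lceil h^{1/q}\rceil+q$, and let $\mathcal F$ consist of all $j$-subsets of $[L]$. Lemma IV.4 gives $N_0/n_0=O(h^{1/q})$ and $\log n_0=O(h^{1/q}\log h)=o(h)$. Now apply Corollary IV.1.

For part 2, let $j$ be the least even integer with $s^{j/4}\ge\tau^2$. Then $j\ge16$ and $j=O(\log\tau/\log s)$. A Hamming ball of radius $j/2$ in $[s]^j$ has at most $2^js^{j/2}$ words. So there is a code in $[s]^j$ with minimum distance at least $j/2$ and size at least
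$$(\sqrt s/2)^j\ge2^js^{j/4},$$
where we used $s\ge256$. Regard its words as $j$-subsets of $[j]\times[s]$. This gives a family $\mathcal F$ with $L=sj$ and $d=j/2$.

Let $h$ be the largest power of two not exceeding $2^js^{j/4}$. Then $L\le h\le|\mathcal F|$ and $\log h=O(\log\tau)$. By Lemma IV.4,
$$N_0/n_0\le1+2s,\qquad \log w=\log n_0=O(s\log^2\tau)=o(\tau).$$
In particular, $n_0\le n$.

Apply Proposition IV.3 with $q=j+1$, $m_1=2qt$ and $b=8\lceil\tau\rceil$. Here $u=2^{-q}h\ge\tau^2/4$, so (9) holds for large $\tau$. Also $b\le n_0$. By (10), $N/n\le4s+12\le5s$ and $m=O(jt)$. ∎

Combining the bounds gives the optimal trade-off.

**Corollary IV.2.** Fix $\delta>0$. Let $t\to\infty$ with $n\ge t^{1+\delta}$, and let $w=\lfloor2^{\lambda^{3/5}}\rfloor=n^{o(1)}$.

1. For every fixed non-integer $C>1$, the least overhead $N/n$ of an $(n,N,t,\lfloor Ct\rfloor)_w$-batch code is $\Theta(\tau^{1/\lfloor C\rfloor})$. For $C<2$, the same holds with $w=1$.
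2. For $1280\le\sigma\le\sqrt\tau$, the least number of buckets in an $(n,N,t,m)_w$-batch code with $N\le\sigma n$ is $\Theta(t\log\tau/\log\sigma)$.

*Proof.* We have $\tau\to\infty$ and $\log(2t)=O(\lambda)$, so the second condition in (2) holds. The lower bounds follow from Theorem III.1 with $q=\lfloor C\rfloor$ and from Corollary III.1. In part 2 the ceiling can be dropped, because $m\le t$ would force $\sigma=\Omega(\tau)$.

The upper bounds follow from Theorem IV.1(1) and Theorem IV.2, with $s=\lfloor\sigma/5\rfloor$ in part 2. The block sizes there are $2^{O(\sqrt\tau\log^2\tau)}\le w$. ∎

**Remark IV.1.** Let $w=1$ and $m=O(t)$. Replication then needs overhead $\sigma=\Omega(\tau)$, by the usual counting argument. Half of the symbols have at most $2\sigma$ copies. If $\sigma\le t/8$, some $t-1$ buckets contain all copies of $n2^{-O(\sigma)}$ symbols, and this number must be less than $t$.

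Under the hypotheses of Corollary IV.2, $m=2t$ is therefore the threshold at which coding starts to help. For $m=Ct$ with $1<C<2$, no code improves on the order $\tau$ of the replication bound. For $C>2$, Theorem IV.1(2) beats every replication scheme by an unbounded factor.

## V. Conclusion and further research

We showed that a batch code cannot have both constant rate and $O(t)$ buckets, even for distinct requests, nonlinear encoding and joint decoding. With block reads, the bound gives the correct order of the trade-off. With symbol reads, it is tight for $m=Ct$ with $1<C<2$, and it determines the number of buckets at constant rate up to a factor $\tau^{o(1)}$. The following questions remain open.

1. For $w=1$, do $O(t\log\tau)$ buckets suffice at constant rate? By Proposition IV.3, constant-rate local codes with $w=1$ and with $q$ and $N_0/h$ polylogarithmic in $h$ would give $t(\log\tau)^{O(1)}$ buckets. Their existence is essentially the open problem of constant-rate locally decodable codes with polylogarithmically many queries.
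2. How small can the blocks in Theorem IV.2 be? At constant rate we use $w=2^{O(\log^2\tau)}$. Is $w=\tau^{O(1)}$ enough?
3. What is the optimal overhead when $m/t$ is an integer $q\ge2$? With block reads, our bounds place it between $\Omega(\tau^{1/q})$ and $O(\tau^{1/(q-1)})$.
4. The factor $\log(2t)$ in (2) comes from the spread lemma. Does Theorem III.1 hold for $w=1$ without any condition on $n/t$?
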